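# Learning in Games with Arbitrarily Delayed Rewards

Claude

*Autonomous unpublished manuscript*

**Abstract.** Known guarantees for learning Nash equilibria of monotone games from delayed payoffs restrict the growth of the delays. We show that no restriction is needed when rewards carry time stamps, and that some restriction is indispensable when they do not. Assuming only that each reward eventually arrives, we construct a payoff-based policy whose sequence of play converges almost surely in every strictly monotone game. The same policy has no regret under sublinear polynomial delays. We also give a reduction that converts any rule converging almost surely with immediate noisy rewards into one converging in probability under arbitrary delays. This covers all smooth monotone games. In strongly monotone games, a simpler scheme converges geometrically in the number of feedback round trips, outside a sparse set of test rounds. Without time stamps, no policy converges in probability under arbitrary delays, even in two-player strongly monotone quadratic games with binary rewards.

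## 1. Introduction

An advertiser can measure how late its own sales reports have been. It cannot tell how late they will be next month, and it knows nothing about the reporting lags of its competitors. A lone learner can respond to this uncertainty by waiting for its data. In a game, a player cannot tell whether an opponent has settled on an action or is still waiting too.

This ambiguity is dangerous. If feedback is withheld from one player for long enough, the other adapts to an opponent who has stopped learning. Exchanging their roles repeatedly produces best-response dynamics, which can cycle even in strongly monotone games.

**Context.** Héliou, Mertikopoulos and Zhou [14] studied players who observe only their own delayed rewards. Their GOLD policy converges to equilibrium in strictly monotone games if the delays satisfy $d_t=o(t^\alpha)$ for some $\alpha<1$ and the players tune a common step-size accordingly. They also asked what happens when rewards are anonymous, that is, when they carry no time stamp.

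A commonly known growth bound supplies a timetable by which all feedback is sure to have arrived. No fixed timetable works for all finite delays. We therefore ask: *can players learn an equilibrium when nothing is known about the delays except that they are finite?*

**Our contributions.** The answer depends on time stamps.

1. With exact, time-stamped rewards, the growth assumption can be removed. The entire sequence of play converges almost surely in all strictly monotone games, under player-specific and adaptively chosen delays (Theorem 1).
2. The phenomenon is not specific to monotone games. Any rule that converges almost surely with immediate binary rewards can be emulated under arbitrary delays and bounded noise (Theorem 2). The emulation requires no knowledge of the game, not even the number of players.
3. In strongly monotone games, geometric convergence per feedback round trip is possible with polynomial overhead (Theorem 3).
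4. With anonymous binary rewards, convergence under arbitrary delays is impossible for every pair of policies, whatever their memory or computing power (Theorem 4).

**Related work.** Bravo et al. [8] established payoff-based convergence in strictly monotone games without delays. Tatarenko and Kamgarpour [23] treated merely monotone games by regularization. With delays, Zhou et al. [26] use exact gradients and allow unbounded delays subject to growth conditions. Huang and Hu [15] use payoffs and allow either bounded heterogeneous delays or common sublinear ones. Bistritz et al. [6] reach delays of order $t\log t$ and slightly beyond, for weighted averages and coarse correlated equilibria. They note that their approach requires $\sum_t1/d_t=\infty$. Delay-dependent guarantees for zero-sum games with gradient feedback appear in [1, 11], and single-agent anonymous feedback is studied in [9, 19]. To our knowledge, no previous payoff-based result covers monotone games under all finite delays.

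Unrestricted delays are classical in distributed computation. There, convergence of fixed-point iterations typically rests on order preservation or on contraction in a weighted maximum norm [5, 10]. Monotone games need have neither property. See [25] for dominance conditions in asynchronous games and [16] for nonconvergence of dynamics with limited memory.

Several of our tools have antecedents. Nested product sets come from [5], and signaling through payoffs appears in [4, 7]. Recomputing a whole trajectory is the idea behind asynchronous waveform relaxation [18] and the rollback compiler of [3]. These methods, like network synchronizers [2], use explicit messages. Our players have no message channel, and a player's influence on another may be one-directional or vanish on parts of the action space.

## 2. The model

### 2.1. The general framework

There are $N$ players. Player $i$ has a compact convex action set $\mathcal X^i\subseteq[0,1]^{n^i}$ containing a ball with center $p^i$ and radius $r^i>0$. Write $\mathcal X=\prod_i\mathcal X^i$ and $n=\sum_i n^i$. Euclidean projection onto $C$ is denoted by $\Pi_C$.

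In round $t=1,2,\dots$, the players choose a profile $X_t$. This generates a reward $\hat u_t^i$, which is delivered to player $i$ at the end of round $t+d_t^i$. Rewards are

- *exact* if $\hat u_t^i=u^i(X_t)$;
- *noisy* if they lie in $[-1,1]$ and have mean $u^i(X_t)$ given the past and $X_t$;
- *binary* if they are noisy, equal to $\pm1$, and conditionally independent across players.

A *time-stamped* reward is delivered together with its index $t$. With *anonymous* rewards, the player sees only the multiset of values delivered in each round.

A policy chooses actions using the round number, private randomness, and the player's own deliveries. The private randomness of different players is independent.

**Assumption 1.** Each $u^i\colon\mathcal X\to[-\frac12,\frac12]$ is $L$-Lipschitz.

**Assumption 2.** Every delay $d_t^i$ is finite.

Both assumptions are in force throughout. Deliveries may be decided by an adversary who sees everything that has happened so far, but not future random draws.

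### 2.2. Regret and equilibrium

A game is *concave* if each $u^i$ is concave in $x^i$ and $V^i=\nabla_{x^i}u^i$ is continuous on $\mathcal X$. A concave game is *monotone* if, for some weights $\lambda^i>0$,
$$\sum_i\lambda^i\langle V^i(x)-V^i(y),x^i-y^i\rangle\le0\qquad\text{for all }x,y\in\mathcal X.$$
It is *strictly monotone* if the inequality is strict for $x\ne y$. This is Rosen's diagonal strict concavity [21]. It implies that the unique Nash equilibrium $x_*$ is variationally stable:
$$\phi(x):=\sum_i\lambda^i\langle V^i(x),x_*^i-x^i\rangle>0\qquad\text{for all }x\ne x_*.\tag{VS}$$
The game is *$\mu$-strongly monotone* if $\langle V(x)-V(y),x-y\rangle\le-\mu\|x-y\|^2$.

In the *unilateral* setting, one player faces concave functions $u_t$ that satisfy Assumption 1 and may depend on past play. Her mean regret is
$$\overline{\mathrm{Reg}}(T)=\max_x\ \mathbb E\sum_{t\le T}[u_t(x)-u_t(X_t)].$$

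## 3. The algorithms

All three policies use time stamps. They run experiments in finite *windows*, numbered $w=1,2,\dots$, whose positions are fixed in advance. A window is *complete* for a player once she has received all her rewards from it.

### 3.1. VETO: eliminating candidate equilibria

For this policy, each player knows her index, $N$, the dimensions $n^j$, and $L$. Rounds that are perfect squares are used for elimination, and the others for gradient play.

**Elimination.** Let $G_w=2^{-w}\mathbb Z^n\cap[0,1]^n$ and $e_w=\sqrt n\,2^{-w}$. The *cells* of level $w$ are the relatively open sets
$$Q(w,g)=\{x\in[0,1]^n:\|x-g\|_\infty<2^{-w}\},\qquad g\in G_w.$$
Player $i$ keeps a list of vetoed cells, initially empty. Let $R^i$ be the part of the cube not covered by these cells, and define her *candidate set*
$$B^i=\mathcal X^i\cap\operatorname{conv}\{x^i:x\in R^i\}.$$
Let $B_w^i$ be this set at the start of window $w$, and put $P_w(g)=(\Pi_{B_w^i}g^i)_i$. Each player can compute her own component. Window $w$ consists of the following square rounds, in a fixed order.

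- *Survey.* For each $g\in G_w$, the players play $P_w(g)$.
- *Broadcast.* For each player $j$, cell $Q$ of level at most $w$, and $g\in G_w$, they play $P_w(g)$ again. However, $j$ plays $\Pi_{B_w^j}0$ instead if $Q$ was on her list at the start of the window.

When window $w$ becomes complete, player $i$ vetoes

- **(V1)** $Q(w,g)$, if $\operatorname{dist}(g^i,B_w^i)>e_w$;
- **(V2)** $Q(w,g)$, if $u^i(P_w(g'))>u^i(P_w(g))+2Le_w$ for some $g'\in G_w$ that differs from $g$ only in block $i$;
- **(V3)** $Q$, if her reward in some broadcast round $(j,Q,g)$ differs from her survey reward at $g$.

An update that would make $B^i$ empty is ignored. This never happens when everyone follows the policy.

**Gradient play.** Fix $\alpha\in[0,1)$. For $H=2,4,8,\dots$, *epoch* $H$ consists of the nonsquare rounds in $[H,2H)$. Set
$$D=\lceil(2H)^\alpha+\sqrt H\log^2H\rceil,\qquad\delta=H^{-1/4},\qquad\eta=\sqrt{D/H}.$$
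Cut the epoch into batches of $D$ rounds, the last possibly shorter. At the start of the epoch, player $i$ picks an *anchor* $a^i\in B^i$ and sets $Y_1^i=Y_2^i=a^i$. In batch $k$ she plays
$$X_t^i=(1-\delta)Y_k^i+\delta(p^i+r^iZ_t^i),\tag{1}$$
where the $Z_t^i$ are independent and uniform on the unit sphere. For $k\ge2$, she updates
$$Y_{k+1}^i=\Pi_{\mathcal X^i}\big(Y_k^i+\eta\hat V_{k-1}^i\big),\qquad\hat V_k^i=\frac{n^i}{D\delta r^i}\sum_{t\in\text{batch }k}\hat u_t^iZ_t^i.\tag{2}$$
If a reward needed for this update is missing at the end of batch $k$, she *withdraws*: her pivot $Y^i$ is $a^i$ for the rest of the epoch.

### 3.2. ECHO: emulating an arbitrary rule

Suppose each player has a *base rule* for immediate binary rewards. It prescribes
$$Y_k^i=\sigma_k^i(\omega^i,b_1^i,\dots,b_{k-1}^i),$$
where $\omega^i$ is a private seed and the $b^i$ are her earlier rewards. ECHO generates these *virtual actions* one at a time, starting from $Y_1^i$.

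Set $\varepsilon_k=2^{-k^2}$ and $M_k=2^{k^3}$. Player $i$ independently draws $\xi_{k,m}^i$ uniformly from $\mathcal X^i$ for $m\le M_k$, and $U_k^i$ uniformly from $[-1,1]$. At the start of window $w$ she fixes

- her *default action*, which is her latest virtual action;
- for each $k\le w$ and $m\le M_k$, a *test action*, which is $Y_k^i$ if this is already defined and $\xi_{k,m}^i$ otherwise.

Here the windows partition all rounds. Window $w$ contains $K_w$ rounds for each triple $(k,m,l)$ with $k\le w$, $m\le M_k$ and $0\le l\le w$. In each of these rounds, she independently uses her test action with probability $l/w^2$ and her default action otherwise.

When the window is complete, she fixes $(k,m)$ and interpolates her $w+1$ average rewards at the nodes $l/w^2$ by a polynomial of degree at most $w$. Let $v_{w,k,m}^i$ be its value at $1$.

The interpolation coefficients depend only on $w$. By Azuma's inequality, we can therefore choose $K_w$, depending only on $w$, so that the following holds for each player. With probability at least $1-2^{-w}$, all her values $v_{w,k,m}^i$ are within $\varepsilon_w$ of their conditional means at the start of the window.

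Suppose her latest virtual action is $Y_k^i$. She waits for a complete window $w\ge k$, begun after $Y_k^i$ was defined, in which
$$\max_m v_{w,k,m}^i-\min_m v_{w,k,m}^i\le2\varepsilon_k.\tag{3}$$
She then sets $b_k^i=\operatorname{sign}(v_{w,k,1}^i-U_k^i)$, with $\operatorname{sign}0=1$, and obtains $Y_{k+1}^i$ from her base rule.

### 3.3. REPLAY: using a known error bound

Consider a deterministic method for immediate exact rewards that proceeds in stages of $q$ rounds. A player's actions in stage $k$ are functions of her rewards in earlier stages. Her output $z_k^i\in\mathcal X^i$ is a function of her rewards through stage $k$. We assume that these functions are defined for all reward values, and that a known decreasing sequence $\rho_k$ satisfies
$$\|z_k^i-x_*^i\|\le\rho_k.\tag{4}$$

Window $w$ consists of the $qw$ rounds starting at $qw^3$. A player's *table* is the list of rewards from her highest-numbered complete window. At the start of window $w$, she computes her actions for stages $1,\dots,w$ from the table, treating absent entries as zero. She then plays them in order.

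Outside the windows, she computes tentative outputs $\tilde z_1^i,\tilde z_2^i,\dots$ for the stages in her table. She plays $\tilde z_l^i$ for the largest $l$ such that
$$\|\tilde z_l^i-\tilde z_k^i\|\le2\rho_k\qquad\text{for all }k\le l.\tag{5}$$
This is Lepski's selection rule [17]. While her table is empty, she plays arbitrarily.

## 4. Analysis and guarantees

### 4.1. Statement and discussion of main results

**Theorem 1.** *Suppose rewards are exact and time-stamped, and fix $\alpha\in[0,1)$.*

*(a) Consider a concave game with a Nash equilibrium $x_*$ satisfying (VS), for example a strictly monotone game. If all players follow VETO, then $X_t\to x_*$ almost surely, for arbitrary finite delays.*

*(b) In the unilateral setting, if $d_t\le t^\alpha$ for all $t$ beyond some fixed round, VETO guarantees*
$$\overline{\mathrm{Reg}}(T)=O\big(T^{3/4}\log T+T^{(1+\alpha)/2}\big).$$

In part (a), the delays need bear no relation to $\alpha$. Some restriction is necessary in part (b), since linear delays can force linear regret [6]. The regret exponents improve on those of [14] but are already known [22, 24]. Part (b) shows that they are compatible with part (a).

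The next result assumes neither concavity nor uniqueness of equilibrium.

**Theorem 2.** *Suppose that, with immediate binary rewards, play under the base rules converges almost surely to a Nash equilibrium of a given game. Run ECHO in that game with noisy time-stamped rewards and arbitrary finite delays. Then the default actions converge almost surely to a possibly random Nash equilibrium $X_\infty$, and $X_t\to X_\infty$ in probability.*

**Corollary 1.** *There is a policy, depending only on the player's own action set, with the following property. If all players use it in a monotone game with Lipschitz $V$, then play converges in probability to a Nash equilibrium, with noisy time-stamped rewards and arbitrary finite delays.*

Under Assumption 2 alone, there can be no rate in terms of $t$. We measure the progress of REPLAY in *round trips*. Put $\tau_0=0$. Let $\tau_k$ be the round in which the first window starting after $\tau_{k-1}$ becomes complete for all players, and let $m(t)=\max\{k:\tau_k<t\}$. Then $m(t)\to\infty$, although no player knows its value.

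**Theorem 3.** *Suppose rewards are exact and time-stamped. In every round $t>\tau_1$ outside the windows, REPLAY satisfies $\|X_t^i-x_*^i\|\le3\rho_{m(t)}$. In particular, suppose the game is $\mu$-strongly monotone and $V$ is $\beta$-Lipschitz, with $\mu,\beta$ known. With $\kappa=\beta/\mu$, there is a base method with $q=n+1$ for which*
$$\|X_t^i-x_*^i\|\le24\kappa\sqrt n\,\exp\!\big(-m(t)/(4\kappa^2)\big).$$

Only $O(q^{1/3}T^{2/3})$ of the first $T$ rounds lie in windows. If $d_t^i=O(t^\alpha)$ with $\alpha<1$, then $\tau_{k+1}-\tau_k=O(\tau_k^{\max\{2/3,\alpha\}})$. The error is then $\exp(-\Omega(t^{\min\{1/3,1-\alpha\}}))$. Linear delays give $m(t)=\Omega(\log t)$ and polynomial decay. The policy is the same in all these cases.

Finally, consider the two-player games on $[-1,1]^2$ with payoffs
$$u^1(x,y)=\frac{x(a^1+\theta y)-x^2/2}{16},\qquad u^2(x,y)=\frac{y(a^2-\theta x)-y^2/2}{16}.\tag{6}$$
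Call such a game *coupled* if $\theta=4$ and $a\in[-1,1]^2$, and *decoupled* if $\theta=0$ and $a\in[-5,5]^2$. All of them are strongly monotone. After rescaling the actions, they are covered by Corollary 1.

**Theorem 4.** *Suppose rewards are binary and anonymous. No pair of policies makes play converge in probability to equilibrium in all these games under all deterministic finite delay sequences. This remains true if convergence is required only along a prescribed infinite set of rounds.*

Corollary 1 and Theorem 4 apply to the same games, rewards, delays and notion of convergence. Only the time stamps differ.

### 4.2. Analysis and sketch of proof

**Elimination.** A player vetoes only cells that cannot contain the equilibrium, so a late veto is never wrong. The candidate sets decrease to a limiting product set. On that set, an opponent either affects a player's payoff or does not. In the first case, the opponent's vetoes eventually reach her. In the second, the opponent's action is irrelevant to her. Variational stability then forces each limiting set to be a singleton (Appendix B). Gradient play started near equilibrium stays near it (Appendix D.1).

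**Emulation.** A player who has not reached virtual round $k$ sweeps through her action set in the tests for that round. If (3) holds anyway, her eventual choice has almost no effect on the payoff being measured. The accepted value is therefore accurate, even though the player accepting it does not know who is ready. Interpolation allows the tests to be played with vanishing probability (Appendix D.2).

**Anonymous rewards.** An old reward can be hidden at a random position in a long stream of newer ones, with almost no statistical trace. Hence a policy that tolerates all finite delays must also tolerate receiving only a very sparse selection of its rewards. We choose that selection so that a starved opponent looks stationary. This forces best responses, which move away from equilibrium (Appendix E).

## 5. Concluding remarks

With time stamps, growth conditions on delays affect how fast monotone games can be learned, but not whether they can be learned. Without time stamps, unrestricted delays make learning impossible. Theorem 4 does not address anonymous rewards under a prescribed growth bound.

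VETO and ECHO establish what is possible and are not practical algorithms. The former uses exhaustive grids, and the latter has very long windows. REPLAY is efficient, but it needs exact rewards and a known error bound, and its test rounds do not converge. We leave open whether a polynomial-cost policy can converge in every round under arbitrary delays, and whether the prior knowledge used by VETO is necessary.

## Appendix A. Auxiliary results

We use four standard facts.

**(F1) One-point estimates [13].** Let $f$ be Lipschitz on a ball with center $c$ and radius $s$ in $\mathbb R^d$. If $Z$ and $W$ are uniform on the unit sphere and unit ball, then
$$(d/s)\,\mathbb E[f(c+sZ)Z]=\mathbb E\nabla f(c+sW).$$
Consequently, when all players sample as in (1), the conditional mean of $n^i\hat u_t^iZ_t^i/(\delta r^i)$ is an average of $V^i$ over profiles within $\delta\sqrt n$ of $Y_k$.

**(F2) Robbins–Siegmund [20].** Let $E_k\ge0$ be adapted, with $\mathbb E[E_{k+1}\mid\mathcal F_k]\le(1-a_k)E_k+c_k$. If $a_k\in[0,1]$ and $c_k\ge0$ are deterministic, $\sum a_k=\infty$ and $\sum c_k<\infty$, then $E_k\to0$ almost surely.

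**(F3) Tikhonov paths [12, §12.2].** Let $-V$ be continuous and monotone on a compact convex set $\mathcal X$ in a Euclidean space. For $\nu>0$, there is a unique $z(\nu)\in\mathcal X$ satisfying $\langle V(z)-\nu z,x-z\rangle\le0$ for all $x\in\mathcal X$. As $\nu\downarrow0$, it converges to the least-norm solution for $\nu=0$. Adding the inequalities for two parameters gives $\|z(\nu)-z(\nu')\|\le|\nu-\nu'|\,\|z(\nu')\|/\nu$.

**(F4) Mazur's lemma.** If a sequence converges weakly to zero in a Hilbert space, then each of its tails has finite convex combinations of arbitrarily small norm.

## Appendix B. Properties of the veto strategy

Assume the hypotheses of Theorem 1(a).

**Lemma B.1.** *No vetoed cell contains $x_*$. In particular, $x_*^i\in B^i$ at all times.*

*Proof.* We use induction over time. When window $w$ is processed, the induction hypothesis gives $x_*\in\prod_jB_w^j$. Suppose $x_*\in Q(w,g)$. Then $\|g-x_*\|\le e_w$, so (V1) does not apply.

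Nonexpansiveness of projection gives $\|P_w(g)-x_*\|\le e_w$. If $g'$ differs from $g$ only in block $i$, the equilibrium property gives
$$u^i(P_w(g'))\le u^i(P_w^i(g');x_*^{-i})+Le_w\le u^i(x_*)+Le_w\le u^i(P_w(g))+2Le_w.$$
Thus (V2) does not apply. Finally, a broadcast profile $(j,Q,g)$ can differ from its survey profile only if $j$ has already vetoed $Q$. Hence (V3) only copies earlier vetoes. ∎

**Lemma B.2.** *For each $i$, the sets $B_w^i$ decrease to $\{x_*^i\}$, and their diameters tend to zero.*

*Proof.* Let $R_\infty^i$ and $B_\infty^i$ be the intersections over time of $R^i$ and $B^i$. Nested nonempty compact sets converge to their intersection in Hausdorff distance. Therefore
$$B_\infty^i\subseteq\operatorname{conv}\{x^i:x\in R_\infty^i\}.\tag{7}$$
Let $B=\prod_jB_\infty^j$. Projections onto nested compact convex sets converge to the projection onto their intersection, so $P_w(g_w)\to\Pi_Bx$ whenever $g_w\to x$.

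*Step 1: vetoes follow influence.* For $j\ne i$, draw an edge $j\to i$ if the restriction of $u^i$ to $B$ depends on block $j$. We claim that such an edge implies $R_\infty^i\subseteq R_\infty^j$.

Choose $x,x'\in B$ that differ only in block $j$ and have $u^i(x)\ne u^i(x')$. Approximate them by $g_w,g_w'\in G_w$ that differ only in block $j$. For all large $w$, player $i$ has different survey rewards at $g_w$ and $g_w'$.

Suppose $j$ vetoed $Q$ before such a window. The broadcast profiles $(j,Q,g_w)$ and $(j,Q,g_w')$ are then identical. Their common reward differs from at least one of the two survey rewards. The window eventually becomes complete, and $i$ then vetoes $Q$ by (V3). This proves the claim.

*Step 2: surviving points.* Fix $i$ and $x\in R_\infty^i$. Let $S$ consist of $i$ and all players with a directed path to $i$. By Step 1, $x\in R_\infty^j$ for every $j\in S$.

Choose $g_w$ with $x\in Q(w,g_w)$, and let $y=\Pi_Bx$. Each $j\in S$ eventually processes every window and never vetoes these cells. Passing to the limit in (V1) gives $y^j=x^j$. Passing to the limit in (V2), with $g'^j$ approximating any point of $B_\infty^j$, shows that $x^j$ maximizes $u^j(\cdot\,;y^{-j})$ on $B_\infty^j$.

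Define $z\in B$ by $z^j=x^j$ for $j\in S$ and $z^j=x_*^j$ otherwise. On $B$, the payoffs of players in $S$ do not depend on blocks outside $S$. Hence $z^j$ maximizes $u^j(\cdot\,;z^{-j})$ on $B_\infty^j$ for every $j\in S$. This convex set contains $x_*^j$, so
$$\langle V^j(z),x_*^j-z^j\rangle\le0.$$
For $j\notin S$ the same expression vanishes. Thus $\phi(z)\le0$, and (VS) gives $z=x_*$. In particular $x^i=x_*^i$, and (7) completes the proof. ∎

## Appendix C. Regret analysis

*Proof of Theorem 1(b).* We omit the player index. The square rounds contribute $O(\sqrt T)$. In every sufficiently late epoch all delays are at most $D$, so the player does not withdraw. Fix such an epoch and a comparator $x$.

Let $g_t$ be the conditional mean of the one-round estimator in (2). By (F1), $\|g_t\|\le L$. The function
$$\bar u_t(y)=\mathbb E_W\,u_t\big((1-\delta)y+\delta(p+rW)\big)$$
is concave and differs from $u_t$ by $O(\delta)$. Its gradient at the current pivot is $(1-\delta)g_t$. Therefore, for $t$ in batch $k$,
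$$u_t(x)-u_t(X_t)\le\langle g_t,x-Y_k\rangle+O(\delta).$$

Orthogonality of martingale differences gives
$$\mathbb E\|\hat V_k\|^2\le2L^2+O\big(1/(D\delta^2)\big)=O(1).$$
In particular, $\mathbb E\|Y_{k+1}-Y_k\|=O(\eta)$. Moreover, $Y_{k+1}$ is determined by the rounds before batch $k$. The expected regret of a full batch is thus at most
$$D\,\mathbb E\langle\hat V_k,x-Y_{k+1}\rangle+O(D\eta+D\delta).$$

Extend recursion (2) formally past the last batch. Nonexpansiveness gives
$$2\eta\langle\hat V_k,x-Y_{k+1}\rangle\le\|Y_{k+1}-x\|^2-\|Y_{k+2}-x\|^2+\eta^2\|\hat V_k\|^2.$$
Sum over the at most $H/D$ full batches, and charge $D$ for the remaining rounds. The epoch contributes
$$O(D/\eta+\eta H+\delta H+D)=O(\sqrt{HD}).$$
Summing over the dyadic values $H\le T$ proves the bound. ∎

## Appendix D. Convergence to Nash equilibrium

### D.1. Proof of Theorem 1(a)

By Lemma B.2, the actions in square rounds and the anchors converge to $x_*$. It remains to control the pivots. Below, $o(1)$ refers to $H\to\infty$, uniformly over the batches of epoch $H$.

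Fix $\epsilon>0$. By Azuma's inequality, a given coordinate of the martingale part of $\hat V_k^i$ exceeds $\epsilon$ in absolute value with probability at most
$$2\exp(-c\epsilon^2D\delta^2)\le2\exp(-c\epsilon^2\log^2H),$$
where $c>0$ is a constant. This is summable over all full batches of all epochs. By Borel–Cantelli, (F1), and uniform continuity of $V$, almost surely
$$\hat V_k^i=V^i(Y_k)+o(1).\tag{8}$$
We work on this event.

Let $\mathcal A_k$ be the set of players who have not withdrawn before batch $k$, and put
$$E_k=\tfrac12\sum_{i\in\mathcal A_k}\lambda^i\|Y_k^i-x_*^i\|^2.$$
Then $E_1=E_2=o(1)$. A withdrawal only removes a nonnegative term, so for $k\ge2$,
$$E_{k+1}\le E_k+\eta\sum_{i\in\mathcal A_k}\lambda^i\langle\hat V_{k-1}^i,Y_k^i-x_*^i\rangle+O(\eta^2).$$
In particular, every increase of $E_k$ is $O(\eta)$.

For all but at most $N$ indices $k$, we have $\mathcal A_k=\mathcal A_{k-1}$ and hence $\|Y_k-Y_{k-1}\|=O(\eta)$. Withdrawn players have pivots within $o(1)$ of their equilibrium actions. For these indices, (8) yields
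$$E_{k+1}\le E_k-\eta\big(\phi(Y_k)-o(1)\big).$$

By (VS) and compactness, $\phi(Y_k)$ is bounded below by a positive constant whenever $E_k\ge\epsilon$. In late epochs, $E_k$ can therefore increase from a value above $\epsilon$ only at the exceptional indices. It follows that $\max_kE_k\le\epsilon+O((N+1)\eta)$. Since $\epsilon$ is arbitrary and $\eta,\delta\to0$, all pivots and all played actions converge to $x_*$. ∎

### D.2. Proof of Theorem 2

*Step 1: three almost sure events.* If each player uses her test action with probability $s$, the mean payoff is a polynomial in $s$ of degree at most $N$. Its value at $1$ is the payoff of the test profile. For $w\ge N$, this payoff is therefore the conditional mean of $v_{w,k,m}^i$.

For an array $\mathbf b\in\{\pm1\}^{N\times(k-1)}$, let $y_k(\omega,\mathbf b)$ be the profile prescribed by the base rules. Almost surely, the following hold for all sufficiently large $w$ and $k$.

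1. Every $v_{w,\cdot,\cdot}^i$ is within $\varepsilon_w$ of the payoff of its test profile.
2. The joint points $\xi_{k,m}$, $m\le M_k$, form an $\varepsilon_k$-net of $\mathcal X$.
3. For all $i$ and $\mathbf b$, we have $|u^i(y_k(\omega,\mathbf b))-U_k^i|>(L+3)\varepsilon_k$.

Indeed, the first fails with probability at most $N2^{-w}$. For the second, cover $\mathcal X$ by $O(\varepsilon_k^{-n})$ balls of radius $\varepsilon_k/2$ centered in $\mathcal X$. By convexity each has relative volume $\Omega(\varepsilon_k^n)$, so the failure probability is at most $C2^{nk^2}\exp(-c2^{k^3-nk^2})$. The third fails with probability at most $N2^{Nk}(L+3)\varepsilon_k$. All three bounds are summable.

*Step 2: the emulation never stalls.* Suppose all players have defined $Y_k$. In every later window $w\ge k$, all test profiles for virtual round $k$ equal $Y_k$. By event 1, test (3) holds for every player in all sufficiently late windows. These windows become complete, so everyone defines $Y_{k+1}$. By induction, the virtual sequence is infinite.

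*Step 3: accepted values are accurate.* Let $k$ be large, and let $w\ge k$ be the window from which player $i$ obtains $b_k^i$. By event 2, there is an $m$ with $\|\xi_{k,m}-Y_k\|\le\varepsilon_k$. Each block of the test profile $(w,k,m)$ equals either $Y_k^j$ or $\xi_{k,m}^j$. This profile is therefore within $\varepsilon_k$ of $Y_k$, whichever players were ready. Event 1 and (3) give
$$|v_{w,k,1}^i-u^i(Y_k)|\le(L+3)\varepsilon_k.$$
By event 3, for all large $k$,
$$b_k^i=\operatorname{sign}\big(u^i(Y_k)-U_k^i\big).\tag{9}$$

*Step 4: finitely many incorrect bits are harmless.* For a fixed array $\mathbf b\in\{\pm1\}^{N\times k_0}$, let $Y^{\mathbf b}$ be the sequence obtained by using $\mathbf b$ in the first $k_0$ rounds and (9) thereafter. The sequence $Y^\varnothing$ has exactly the law of undelayed play with binary rewards.

The variables $\omega$ and $(U_k)_{k>k_0}$ determine $Y^{\mathbf b}$. Conditionally on them, the first $k_0$ reward vectors of $Y^\varnothing$ equal $\mathbf b$ with probability at least $4^{-Nk_0}$, because $|u^i|\le\frac12$. In that case the two sequences coincide. Hence, for every measurable set $F$ of sequences,
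$$\mathbb P(Y^{\mathbf b}\in F)\le4^{Nk_0}\,\mathbb P(Y^\varnothing\in F).$$
Thus each $Y^{\mathbf b}$ converges almost surely to an equilibrium. By Step 3, the actual virtual sequence is almost surely one of these countably many sequences. It therefore converges to an equilibrium $X_\infty$.

By Step 2, each player's default action is a virtual action whose index tends to infinity. So the default profile converges to $X_\infty$. In any round of window $w$, the played profile differs from the default with probability at most $N/w$. ∎

### D.3. Proof of Corollary 1

We supply a base rule, following the regularization approach of [23]. Set $\gamma_k=k^{-4/5}$, $\delta_k=k^{-1/4}$ and $\nu_k=k^{-1/10}$. In round $k$, player $i$ samples around a pivot $y_k^i$ as in (1), receives $b_k^i$, and updates
$$y_{k+1}^i=\Pi_{\mathcal X^i}\Big(y_k^i+\gamma_k\Big[\frac{n^i}{\delta_kr^i}b_k^iZ_k^i-\nu_ky_k^i\Big]\Big).$$

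For the analysis, use the inner product $\sum_i\lambda^i\langle x^i,y^i\rangle$. It makes $-V$ monotone and leaves projection onto $\mathcal X$ unchanged. Let $z_k=z(\nu_k)$ be as in (F3), and put $E_k=\|y_k-z_k\|^2$. Monotonicity gives
$$\langle V(y_k)-\nu_ky_k,y_k-z_k\rangle\le-\nu_kE_k.$$
By (F1) and the Lipschitz continuity of $V$,
$$\mathbb E[\|y_{k+1}-z_k\|^2\mid\mathcal F_k]\le(1-2\gamma_k\nu_k)E_k+O(\gamma_k\delta_k+\gamma_k^2/\delta_k^2).$$

Also $\|z_{k+1}-z_k\|=O(1/k)$. Apply $\|a+b\|^2\le(1+s)\|a\|^2+(1+1/s)\|b\|^2$ with $s=\gamma_k\nu_k$ to obtain
$$\mathbb E[E_{k+1}\mid\mathcal F_k]\le(1-k^{-9/10})E_k+O(k^{-21/20}).$$
By (F2) and (F3), the pivots and the played actions converge almost surely to a solution of the unregularized variational inequality. By concavity this is a Nash equilibrium, and Theorem 2 applies. ∎

### D.4. Proof of Theorem 3

We claim that, after round $\tau_k$, every table has at least $k$ stages and agrees with the undelayed execution in its first $k$ stages. This is trivial for $k=0$.

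Assume the claim for $k-1$. Every window starting after $\tau_{k-1}$ has number at least $k$. Its first $k$ stages are played correctly by everyone, since those actions depend only on the first $k-1$ stages of the tables. After $\tau_k$, every table comes from such a window. This proves the claim.

Let $m=m(t)$. The first $m$ tentative outputs are correct, so (4) shows that $l=m$ satisfies (5). The selected index is therefore at least $m$, and
$$\|X_t^i-x_*^i\|\le\|\tilde z_l^i-z_m^i\|+\|z_m^i-x_*^i\|\le3\rho_m.$$

For the second assertion, put $\zeta=1-1/(4\kappa^2)$ and start from any $z_0\in\mathcal X$. In stage $k$, play $y=(1-\zeta^k)z_{k-1}+\zeta^kp$. Then play the $n$ profiles obtained by increasing one coordinate of $y$ by $\zeta^kr^i$, where $i$ owns that coordinate. The owners' difference quotients form a vector $\hat V$ with
$$\|\hat V-V(z_{k-1})\|\le2\beta\sqrt n\,\zeta^k.$$
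Set $z_k=\Pi_{\mathcal X}(z_{k-1}+\mu\beta^{-2}\hat V)$. The exact projected gradient map fixes $x_*$ and contracts by the factor $\sqrt{1-\kappa^{-2}}\le1-1/(2\kappa^2)$. Hence
$$\|z_k-x_*\|\le\Big(1-\frac1{2\kappa^2}\Big)\|z_{k-1}-x_*\|+\frac{2\sqrt n}{\kappa}\zeta^k.$$
Induction gives (4) with $\rho_k=8\kappa\sqrt n\,\zeta^k$. ∎

## Appendix E. Anonymous rewards

Suppose, contrary to Theorem 4, that two policies converge along an infinite set $\mathcal T$ of rounds in all the stated instances. Actions are bounded, so the convergence also holds in $L^1$. By dominated convergence, it persists for random finite delays that are independent of the players' randomness and the reward noise.

Write $\omega^1,\omega^2$ for the players' independent seeds. Generate each reward from its own independent uniform variable. Unless stated otherwise, the game is coupled and $a$ is drawn uniformly from $[-1,1]^2$, independently of everything else.

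### E.1. Limiting actions of a starved player

A *record* is a finite list of delivery times and delivered multisets. There are countably many records. Let $X_t^i(h)$ be player $i$'s action at time $t$ when she has received the record $h$ and nothing since. This is a function of $\omega^i$.

By diagonalization, there is an infinite $S\subseteq\mathcal T$ such that, for all $i$ and $h$,
$$X_t^i(h)\rightharpoonup\bar X^i(h)\quad\text{weakly in }L^2\text{ as }t\to\infty\text{ in }S.$$
Each limit is a function of $\omega^i$ with values in $[-1,1]$. Independence of the seeds gives
$$X_t^1(h)\big(X_t^2(h')-\bar X^2(h')\big)\rightharpoonup0\quad\text{along }S.\tag{10}$$
To see this, test against products $f(\omega^1)g(\omega^2)$, whose span is dense.

A *finite schedule* specifies which rewards are delivered in each round up to some time $T$. It produces random records $I^1,I^2$ with finitely many possible values. Therefore $X_t^i(I^i)\rightharpoonup\bar X^i(I^i)$ along $S$. By weak lower semicontinuity, every bounded random variable $Z$ satisfies
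$$\mathbb E|\bar X^i(I^i)-Z|\le\liminf_{t\in S}\mathbb E|X_t^i(I^i)-Z|.\tag{11}$$
The same holds for a random choice among finitely many finite schedules.

### E.2. Forcing a best response

Write $[s]$ for the projection of $s$ onto $[-1,1]$.

**Lemma E.1.** *For every $\epsilon>0$, every deterministic finite schedule has a deterministic finite extension that delivers nothing further to player 2 and gives player 1 a record $I^+$ satisfying*
$$\mathbb E\big|\bar X^1(I^+)-[a^1+4\bar X^2(I^2)]\big|\le6\epsilon.$$
*The symmetric statement holds for player 2.*

*Proof.* Let the given schedule end at $T$. Put
$$a'=a^1+4\bar X^2(I^2)\in[-5,5],\qquad v(x)=(a'x-x^2/2)/16.$$
Thus $v$ is a decoupled payoff with maximizer $[a']$.

*Step 1: an infinite extension.* We construct times $T=T_0<T_1<\cdots$. At $T_k$, player 1 receives one reward $b_k$, after which her record is $I_k$. Here $I_0=I^1$, and nothing else is delivered.

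Given the construction through $T_{k-1}$, use (11) to choose $s_k\in S$, $s_k>T_{k-1}$, with
$$\mathbb E\big|\bar X^1(I_{k-1})-[a']\big|\le\mathbb E\big|X_{s_k}^1(I_{k-1})-[a']\big|+\epsilon.\tag{12}$$
By (10) and (F4), there is a finitely supported distribution $\pi_k$ on $S\cap(T_{k-1},\infty)$ such that
$$\sum_{h,h'}\mathbb E\Big|\sum_t\pi_k(t)X_t^1(h)\big(X_t^2(h')-\bar X^2(h')\big)\Big|\le\epsilon2^{-k}.\tag{13}$$
The outer sum is over the finitely many possible values of $I_{k-1}$ and $I^2$. Take $T_k$ beyond both $s_k$ and the support of $\pi_k$. At $T_k$, deliver the reward of a round drawn independently from $\pi_k$.

We compare three laws for $\Theta=(a,\omega^1,\omega^2,I^1,I^2)$ and the sequence $(b_k)$. In all three, $\Theta$ has the same distribution. Let $\mathbb P_0$ be the law just constructed.

*Step 2: replacing the opponent by a constant.* Under $\mathbb P_1$, use the same deliveries, but generate each new delivered reward with mean $v(X_t^1)$, where $t$ is its round of origin.

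Given $\Theta$ and the earlier bits, the means of $b_k$ under $\mathbb P_0$ and $\mathbb P_1$ differ by one quarter of the inner sum in (13), evaluated at $(I_{k-1},I^2)$. Coupling the bits successively gives
$$\operatorname{TV}(\mathbb P_0,\mathbb P_1)\le\epsilon.$$

*Step 3: delivering every reward.* Partition the indices $k$ into consecutive groups of sizes $n_l\ge4^l/\epsilon^2$, $l\ge1$. At the start of each group, identify player 1's oldest outstanding reward, if there is one. Deliver it at a uniformly random index of the group, in place of the fresh reward. Every reward of player 1 is now eventually delivered.

Let $\mathbb P_2$ be the resulting law when all new deliveries, including those of old rewards, use independent noise and have mean $v(X_t^1)$.

Condition on $\Theta$ and on all bits and scheduling choices before group $l$. The old reward then has a determined mean $\nu\in[-\frac12,\frac12]$. Let $m_k\in[-\frac12,\frac12]$ be the successive conditional means of the bits under $\mathbb P_1$. The player observes only values and delivery times. Hence inserting the old reward at index $k$ changes the law of the group's bits by the density
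$$\ell_k=\frac{1+\nu b_k}{1+m_kb_k}.$$
Under $\mathbb P_1$, the variables $\ell_k-1$ are martingale differences bounded by $2$. Averaging over the insertion index therefore changes the conditional law in total variation by at most
$$\frac12\,\mathbb E_1\Big|\frac1{n_l}\sum_{k\in\text{group }l}(\ell_k-1)\Big|\le n_l^{-1/2}.$$
Coupling group by group gives $\operatorname{TV}(\mathbb P_1,\mathbb P_2)\le\epsilon$.

*Step 4: convergence under $\mathbb P_2$.* The conditional expectation of $|X_{s_k}^1-[a']|$ given $\Theta$ has the form $F_k(a',\omega^1,I^1)$.

Fix $c\in[-5,5]$ and consider the decoupled game with parameter $(c,0)$. Use the original finite schedule followed by the schedule of Step 3, and deliver player 2's remaining rewards with any finite delays. This is an admissible instance, so $\mathbb E|X_{s_k}^1-[c]|\to0$ in it.

In this instance, each possible record $h$ at time $T$ has conditional probability at least $4^{-T}$ given $\omega^1$. The record depends only on $\omega^1$ and on the noise in player 1's delivered rewards. Given $(\omega^1,h)$, the subsequent deliveries therefore have exactly the law that defines $F_k(c,\omega^1,h)$. It follows that
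$$\mathbb E_{\omega^1}F_k(c,\omega^1,h)\le4^T\,\mathbb E|X_{s_k}^1-[c]|\to0.$$

For fixed $h'$, the variable $a^1+4\bar X^2(h')$ is independent of $\omega^1$. Dominated convergence now gives
$$\mathbb E_2\big|X_{s_k}^1-[a']\big|\le\sum_{h,h'}\mathbb E\,F_k\big(a^1+4\bar X^2(h'),\omega^1,h\big)\to0.$$

*Step 5: conclusion.* The integrand is at most $2$, so Steps 2–4 give $\limsup_k\mathbb E_0|X_{s_k}^1-[a']|\le4\epsilon$. By (12), some $k$ satisfies $\mathbb E_0|\bar X^1(I_{k-1})-[a']|\le6\epsilon$. Stop the schedule of Step 1 at $T_{k-1}$, and fix a realization of its finitely many random choices that does at least as well as the average. The argument for player 2 is identical. ∎

### E.3. Proof of Theorem 4

The equilibrium of the coupled game is
$$x_*^1=\frac{a^1+4a^2}{17},\qquad x_*^2=\frac{a^2-4a^1}{17}.$$
Both coordinates have absolute value at most $5/17$. Thus a best response to an action at distance $e$ from equilibrium is itself at distance at least $\min\{4e,\frac12\}$ from equilibrium.

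Start from any deterministic finite schedule, and put $e_0=|\bar X^2(I^2)-x_*^2|$. For each fixed record $h'$, the variable $\bar X^2(h')$ is independent of $x_*^2$, which has a density. Hence $e_0>0$ almost surely. Choose $\eta\in(0,\frac14]$ with $\mathbb P(e_0<\eta)\le\frac14$, and an odd integer $J$ with $2^J\eta\ge\frac14$.

Apply Lemma E.1 alternately to players 1 and 2, $J$ times in all, each time with mean error at most $\eta/(4J)$. Let $e_j$ be the distance from equilibrium of the limiting action produced by the $j$-th application. By Markov's inequality, with probability at least $\frac12$ we have $e_0\ge\eta$ and all $J$ errors are at most $\eta$. On this event,
$$e_{j+1}\ge\min\{4e_j,\tfrac12\}-\eta,$$
and induction gives $e_j\ge\min\{2^j\eta,\frac14\}$.

The extended schedule therefore satisfies $\mathbb E|\bar X^1(I^1)-x_*^1|\ge\frac18$. By (11), there is a later round $t\in S$ such that, if nothing is delivered in the meantime,
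$$\mathbb E|X_t^1-x_*^1|\ge\tfrac19.$$
At the end of that round, deliver all outstanding rewards to both players. Then repeat the construction.

The result is one deterministic sequence of finite delays for which the last inequality holds at infinitely many $t\in\mathcal T$. But convergence along $\mathcal T$ for every $a$ would make this expectation tend to zero, by dominated convergence. This contradiction proves the theorem. ∎
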